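\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}\newcommand{\bO}{\mathbf O}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Fix}{Fix}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Uniformity of integral points on arbitrary models}
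\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform bounds for integral points are usually sought on stable models, because rescaling an equation can create any number of solutions. We show that the Lang--Vojta conjecture implies a uniform bound in every family, of any dimension and with any integral model, outside two kinds of subvarieties: those which are not of log general type, and those which are not of general type and stay constant along a curve in the base. We deduce necessary and sufficient conditions for uniformity in families of affine curves and surfaces, and in families of Weierstrass equations. In the other direction, we construct stable surface pairs of fixed volume with almost ample log cotangent bundle and arbitrarily many moduli-stably integral points. This answers a question of Ascher, DeVleming and Turchet.
\end{abstract}
\maketitle

\section{Introduction}
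The Lang--Vojta conjecture predicts that the integral points on a variety of log general type are not Zariski dense. Caporaso, Harris and Mazur \cite{CHM} found that its projective case forces a bound on the number of rational points of a curve of genus at least two which depends only on the genus and the field. The analogous statement for integral points is false. The elliptic curves
\begin{equation}\label{eq:mordell}
y^2=x^3-2t^6,\qquad t\in\Z\smallsetminus\{0\},
\end{equation}
are all isomorphic, they have positive rank, and any finite set of rational points becomes integral for a suitable $t$. For this reason, work on uniformity has been concerned with distinguished integral models \cite{Aell,AM,ADT}. This has a price in higher dimension. The proofs proceed by induction on subvarieties, and a distinguished model of a variety need not induce a distinguished model of a subvariety. The bounds for the number of points in these papers stop at dimension two.

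The family \eqref{eq:mordell} has two special features: its models are not minimal, and its members are isomorphic to one another. The goal of this paper is to show that the first feature is harmless without the second.

\subsection{Uniformity in all dimensions}
Let $K$ be a number field and $S$ a finite set of places containing the Archimedean ones. Let $\cU\to\cB$ be a morphism of quasi-projective $\cO_{K,S}$-schemes, and write $U_b$ for its fiber over $b\in\cB(\overline\Q)$. Roughly, a subvariety of $U_b$ is \emph{constant} if it can be carried along a curve in the base without being changed (Definition \ref{def:constant}). A positive dimensional subvariety of $U_b$ is \emph{exceptional} if it is not of log general type, or if it is constant and not of general type.

\begin{theorem}[see Section \ref{sec:unif}]\label{thm:main}
Assume the Lang--Vojta conjecture. For every $\cU\to\cB$ and every $d\geq1$ there is an integer $N$ with the following property. If $b\in\cB(\overline\Q)$ has degree at most $d$ over $K$, then at most $N$ of the $S$-integral points in $U_b(K(b))$ lie outside the union of the exceptional subvarieties of $U_b$.
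\end{theorem}

Nothing is assumed about the dimension, the singularities, the degenerate fibers or the integral model. Call a scheme \emph{hyperbolic} if all its subvarieties over $\overline\Q$ are of log general type. The theorem bounds the number of all integral points on hyperbolic fibers without constant subvarieties. Here are two such situations.

\begin{corollary}[see Section \ref{sec:unif}]\label{cor:examples}
Assume the Lang--Vojta conjecture. Suppose that, over an open subset $B\subset\cB_K$, the family $\cU$ is either
\begin{enumerate}
\item the complement of the marked points in a family of smooth stable pointed curves with quasi-finite moduli map, or
\item the complement of a relatively ample divisor in an abelian scheme over a curve $B$, of any relative dimension, which has no fixed part over any finite cover of $B$.
\end{enumerate}
Then the number of $S$-integral points in $U_b(K(b))$ is bounded for $b\in B$ of bounded degree.
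\end{corollary}

For instance, the conjecture bounds the number of integer solutions of $y^2=x^3+t^4x+t^7$ for $t\in\Z\smallsetminus\{0\}$, although these equations are as far from minimal as those in \eqref{eq:mordell}.

\subsection{Sharp criteria}
Constant subvarieties do obstruct uniformity. Let $\cB$ be affine and let $\cU\subset\A^n_{\cB}$ be closed. Given a function $\tau$ on the base with $\tau(b)\neq0$, call a point $x\in U_b(K(b))$ \emph{$\tau$-integral} if $b$ and $\tau(b)x$ are $S$-integral.

\begin{theorem}[see Section \ref{sec:sharp}]\label{thm:iff}
Assume the Lang--Vojta conjecture. Suppose that the fibers of $\cU$ over an open set $B\subset\cB_K$ are hyperbolic of dimension at most two. The following are equivalent.
\begin{enumerate}
\item Every constant subvariety of a fiber over $B$ is of general type.
\item After any enlargement of $K$ and $S$, and for every $\tau$ and $d$, the number of $\tau$-integral points of $U_b$ is bounded for $b\in B$ of degree at most $d$ with $\tau(b)\neq0$.
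\end{enumerate}
\end{theorem}

For elliptic curves one can also decide the question for each model separately.

\begin{theorem}[see Section \ref{sec:sharp}]\label{thm:weier}
Assume the Lang--Vojta conjecture. Let $\cB$ be affine, let $u,v\in\cO(\cB)$, and put $\Delta=4u^3+27v^2$. The following are equivalent.
\begin{enumerate}
\item There is no map $T\to\cB$ from a smooth connected curve over $\overline\Q$ such that $\Delta$ is not identically zero on $T$, the function $u^3/\Delta$ is constant on $T$, and $u,v$ have a common zero on $T$.
\item After any enlargement of $K$ and $S$, and for every $d$, the number of $S$-integral solutions in $K(b)$ of $y^2=x^3+u(b)x+v(b)$ is bounded for $S$-integral $b$ of degree at most $d$ with $\Delta(b)\ne0$.
\end{enumerate}
\end{theorem}

In both theorems the implication (2)$\Rightarrow$(1) is unconditional.

\subsection{Stably integral points}
Ascher, DeVleming and Turchet define moduli-stably integral points, or $ms$-integral points, on stable pairs of any dimension. They ask whether such a point remains $ms$-integral on the subvarieties through it \cite[Question 1]{ADT}. This \emph{subvariety property} is the missing step in their induction. We show that it is false, and that uniformity fails with it.

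\begin{theorem}[see Appendix \ref{app}]\label{thm:counter}
There are $K$, $S$ and a sequence of log smooth stable surface pairs over $K$, of the same volume and with almost ample log cotangent bundle, whose numbers of $ms$-integral points tend to infinity. The subvariety property fails on all but finitely many of these pairs.
\end{theorem}

Thus in dimension two stability of the model does not suffice for uniformity, while by Theorem \ref{thm:main} it is not needed away from constant subvarieties.

\begin{remark}\leavevmode
\begin{enumerate}
\item The main point of the proof is Proposition \ref{prop:key}. The positivity of the relative log canonical class of a stable family passes without loss to every model of the generic fiber. High fibered powers of arbitrary models are therefore of log general type, and models of a variety and of its subvarieties never have to be compared.
\item The upper bounds use only the qualitative Lang--Vojta conjecture, and they are not effective. The restriction on the dimension in Theorem \ref{thm:iff} is needed only for (2)$\Rightarrow$(1), where we must find infinitely many rational points on a variety which is not of general type.
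\end{enumerate}
\end{remark}

\section{Previous results}
\subsection{Hyperbolicity}
We use the following form of the conjecture.

\begin{conjecture}[Lang--Vojta]\label{conj:LV}
On any model over $\cO_{K,S}$ of a positive dimensional variety of log general type over a number field $K$, the $\cO_{K,S}$-points are not Zariski dense.
\end{conjecture}

This is one of a group of conjectures relating arithmetic, analytic and algebraic hyperbolicity, on which there has been much recent progress. Compact hyperbolic K\"ahler manifolds have ample canonical bundle \cite{OAI}, pseudo-Kobayashi hyperbolic projective varieties are of general type \cite{QT}, and entire curves on surfaces of log general type are degenerate \cite{GHX}. Two proofs of the Bombieri--Lang conjecture have been announced, one as part of work of OpenAI on Vojta's conjecture; see \cite[\S1]{GHX}. We use none of these results, and keep Conjecture \ref{conj:LV} as a hypothesis.

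\subsection{Uniformity for rational points}
The method of \cite{CHM} applies Lang's conjecture to a high fibered power of a family. It was extended to surfaces by Hassett \cite{Has}, and to all dimensions by Abramovich \cite{Afpt} and Abramovich--Voloch \cite{AV}. Pacelli \cite{Pac} treated fields of bounded degree by taking all conjugates of a point together. Section \ref{sec:powers} adapts her idea, and the treatment of fixed loci in \cite{CHM}.

\subsection{Uniformity for integral points}
Abramovich \cite{Aell} pointed out the effect of rescaling, and deduced from Conjecture \ref{conj:LV} a bound for stably integral points on elliptic curves. Abramovich and Matsuki \cite{AM} did the same for principally polarized abelian surfaces. Using the fibered power theorem for stable families of \cite{AT}, the paper \cite{ADT} treats stable pointed curves, and stable surface pairs for which \emph{every fiber of the integral model} has almost ample log cotangent sheaf. Theorem \ref{thm:counter} shows that it is not enough to impose this last condition on the generic fiber.

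These results allow constant subvarieties and restrict the model, while Theorem \ref{thm:main} does the opposite. In particular it does not contain them.

\section{Preliminaries and notation}
Put $k=\overline\Q$. A \emph{variety} is a geometrically integral quasi-projective scheme over a field, which is $k$ unless another is named. Subvarieties are closed. A variety is of general type if a projective compactification of it is.

\begin{definition}\label{def:constant}
A positive dimensional subvariety $Y\subset U_b$ is \emph{constant} if there are a smooth variety $V$, a smooth curve $T$ with a nonconstant map to $\cB_k$, a point $t_0\in T$ above $b$, and a $\cB$-morphism
\[\varphi\colon(V\times T)\smallsetminus Z\longrightarrow\cU\]
with the following properties. The closed set $Z$ has codimension at least two in each $V\times\{t\}$, each $\varphi_t$ is birational onto its image, and $Y$ is the closure of the image of $\varphi_{t_0}$.
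\end{definition}

If $\cU$ is affine, then $\varphi$ extends over $Z$.

\subsection{Log canonical classes}
A \emph{log smooth model} of a variety $V$ is a smooth projective variety $\overline V$ with a reduced snc divisor $D_V$ and a proper birational morphism $\overline V\smallsetminus D_V\to V$. Put
\[L_V=K_{\overline V}+D_V.\]
Then $V$ is \emph{of log general type} if $L_V$ is big. A point counts as being of log general type.

Log smooth models are always taken high enough for the maps under discussion to extend to them, and pullbacks of divisors are not written. We write $G\geq G'$ if $G-G'$ is $\Q$-linearly equivalent to an effective divisor. Passing to a higher model adds an effective exceptional divisor to $L_V$, so it does not affect whether $L_V-G$ is big, or whether $L_V\geq G$. For a generically finite dominant morphism $V\to W$, the logarithmic ramification formula gives $L_V\geq L_W$.

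\begin{lemma}\label{lem:hmx}
Let $V\to W$ be a dominant morphism with geometrically integral generic fiber. Over some dense open subset of $W$, either all fibers (including the generic one) are of log general type, or none is.
\end{lemma}
\begin{proof}
Spread out a log smooth model of the generic fiber. The volume of the log canonical divisor is constant in a log smooth family \cite[Theorem 1.8]{HMX}.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X$ be of log general type, and let $Z\subset T\times X$ be a subvariety dominating both factors. Then the components of the geometric generic fiber of $Z\to T$ are of log general type.
\end{lemma}
\begin{proof}
After a finite base change and the choice of a component, the generic fiber is geometrically integral. Cut $T$ by general hyperplanes until the restricted family $Z'$ is generically finite and dominant over $X$. Then $L_{Z'}\geq L_X$ is big. Its restriction to a general fiber is big, and is the log canonical class of that fiber. Now use Lemma \ref{lem:hmx}.
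\end{proof}

\subsection{Stability}\label{ss:stab}
Let $F$ be a finitely generated extension of $k$, and let $Y$ be a positive dimensional variety of log general type over $F$. Choose a log smooth model, and a small rational $\epsilon>0$ such that $K_{\overline Y}+(1-\epsilon)D_Y$ is big. By \cite{BCHM}, the pair $(\overline Y,(1-\epsilon)D_Y)$ has a canonical model $(Y^c,E^c)$. This is a klt pair with $K_{Y^c}+E^c$ ample. The inverse of the birational map $\overline Y\dashrightarrow Y^c$ contracts no divisor, and $E^c$ is the image of $(1-\epsilon)D_Y$. On a common resolution,
\begin{equation}\label{eq:can}
\big(K_{\overline Y}+(1-\epsilon)D_Y\big)-(K_{Y^c}+E^c)\quad\text{is an effective divisor.}
\end{equation}
We use three facts about families of stable pairs.
\begin{enumerate}
\item[(M1)] There are a normal projective variety $M$ with $k(M)\subset\overline F$, and a stable family $(\cY,\cE)\to M$ of maximal variation whose generic fiber becomes isomorphic to $(Y^c,E^c)$ over $\overline F$. Indeed, the moduli stack of stable pairs has a finite cover by a projective scheme; see \cite[\S6--7]{KP} and \cite{Kol}.
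\item[(M2)] For a stable family of maximal variation with klt generic fiber over a normal projective base, $K_{\cY/M}+\cE$ is big \cite[Theorem 8.1 and Corollary 8.3]{KP}.
\item[(M3)] The class $K_{\cY/M}+\cE$ commutes with base change. If $g\colon(\cY',\cE')\to W'$ is a stable family with klt generic fiber over a smooth variety, and $\Theta\subset W'$ is a smooth divisor, then $(\cY',\cE'+g^*\Theta)$ is log canonical \cite[Chapter 4]{Kol}.
\end{enumerate}
We call the data in (M1) a \emph{moduli family} for $Y$. It identifies $k(\cY)$ with a subfield of $\overline F(Y)$. One may replace $M$ by its normalization in any finite extension of $k(M)$ inside $\overline F$. We say that $Y$ has \emph{maximal variation} if it has a moduli family with $\dim M=\operatorname{trdeg}_kF$.

\subsection{Limits of points}\label{ss:limits}
Fix a nonprincipal ultrafilter on the positive integers; ``almost all $m$'' refers to it. Let $\Omega$, $\bK$ and $\bO$ be the ultrapowers of $k$, of $K$, and of the integral closure of $\cO_{K,S}$ in $k$. The field $\Omega$ is algebraically closed and contains $k$.

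A sequence of points $x_m\in A(k)$ of a quasi-projective $k$-scheme has a limit $x\in A(\Omega)$. The \emph{locus} of $x$ is the smallest subvariety of $A$ over $k$ containing $x$. Its function field is $k(x)$. It contains almost all $x_m$, and these are dense in it.

Likewise, a subvariety $Y\subset A_\Omega$ is the limit of a sequence of subvarieties $Y_m\subset A$. To see this, write $Y$ as the fiber of a family over a $k$-variety $W$ at a point $w\in W(\Omega)$ whose locus is $W$, and take the fibers at the points $w_m$. By Lemma \ref{lem:hmx}, $Y$ is of log general type if and only if almost all $Y_m$ are, and the same holds for general type.

Call $x\in A(\Omega)$ \emph{integral} if it extends over every valuation ring of $\Omega$ containing $\bO\otimes\Q$. This property is preserved by morphisms, by products and by lifting along proper morphisms.

To make it explicit, write $A=\overline A\smallsetminus\{G_1=\dots=G_s=0\}$ in a projective space. The ring $\bO$ is a B\'ezout domain, so $x$ has homogeneous coordinates in $\bO$ generating the unit ideal. Every local subring of $\Omega$ is dominated by a valuation ring. Hence $x$ is integral exactly when the $G_i(x)$ generate the unit ideal of $\bO\otimes\Q$. It follows that a limit of $S$-integral points on a fixed model is integral. Conversely, if $x$ is integral, then $\sum a_iG_i(x)=q$ for some $a_i\in\bO$ and some positive integer $q$. So almost all $x_m$ are integral on a fixed model, after one enlargement of $S$. This proves the following.

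\begin{lemma}\label{lem:LV}
Assume Conjecture \ref{conj:LV}. If $A$ is defined over $K$ and $z\in A(\bK)$ is integral, then the locus of $z$ is a point or is not of log general type.\qed
\end{lemma}

Finally, an ultraproduct of finite sets is either finite or uncountable.

\section{Positivity of the log canonical class on arbitrary models}
Let $Y/F$ be as in \S\ref{ss:stab}. A morphism $\beta\colon Y\to\PP^r$ is \emph{modular} if, for some moduli family, the ratios of its coordinates lie in $k(\cY)$. This holds in the following two cases:
\begin{itemize}
\item $\beta$ maps $Y$ to a point of $\PP^r(F)$ which is algebraic over $k(M)$;
\item $Y$ has maximal variation and $\beta$ is arbitrary.
\end{itemize}
We write $H$ for the pullback of a hyperplane by $\beta$.

\begin{proposition}\label{prop:key}
Let $\beta\colon Y\to\PP^r$ be modular. There is a rational $\delta>0$ such that
\[L_V\geq L_W+\delta H\]
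for every dominant morphism of varieties $V\to W$ with $F\subset k(W)$ and generic fiber $Y_{k(W)}$.
\end{proposition}

The proof uses the weight of a pluricanonical form at a valuation; compare \cite{MN}. Let $\alpha$ be a nonzero rational $m$-canonical form on a variety. Let $v=c\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal birational model. Put
\[\ell_v(\alpha)=c\big(\tfrac1m\ord_E\alpha+1\big).\]
By the Hurwitz formula, this number is unchanged when $\alpha$ is pulled back to a finite extension of the function field and $v$ is extended to it. If $\alpha$ generates $\cO(m(K_X+D))$ at the center of $v$ on a pair $(X,D)$, then $\ell_v(\alpha)$ is $c$ times the log discrepancy of $E$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\cY_1\to\cY$ be a projective resolution on which $\beta$ is a morphism. By (M2), there is an $m$ such that $m(K_{\cY/M}+\cE)$ is Cartier and $m(K_{\cY/M}+\cE)-H$ has a nonzero section $s$ on $\cY_1$. We show that $\delta=1/m$ works.

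Choose a finite extension $F'$ of $k(W)$ which contains $k(M)$ and over which the isomorphism in (M1) is defined. Let $V'$ be the normalization of $\overline V$ in $F'(Y)$. Generically, $s$ is a relative $m$-canonical form with values in $\beta^*\cO(-1)$. It therefore defines a rational section $s'$ of $m(L_V-L_W)-H$ on $V'$. It suffices to prove that $s'$ is regular, since its norm then gives the required effective divisor on $\overline V$.

Let $E$ be a prime divisor on $\overline V$, and let $v$ be an extension of $\ord_E$ to $F'(Y)$. Trivialize $\cO(1)$ near the center of $v$ on $\PP^r$. Then $s=h\sigma$, where $v(h)\geq0$ and $\sigma$ generates $m(K_{\cY/M}+\cE)$ at the center of $v$ on $\cY$. Let $\eta$ and $\xi$ be top degree forms which generate $L_W$ and $L_V$ at the centers of $v$. The order of $s'$ at $v$ is
\[v(h)+m\big(\ell_v(\eta^m\wedge\sigma)-\ell_v(\xi)\big).\]
So we have to prove that
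\begin{equation}\label{eq:goal}
\ell_v(\eta^m\wedge\sigma)\ \geq\ \ell_v(\xi)=
\begin{cases}0&\text{if }E\subset D_V,\\1&\text{otherwise.}\end{cases}
\end{equation}

Suppose first that $E$ dominates $\overline W$. The generic fiber of $(\overline V,D_V)$ is a log smooth model of $Y_{k(W)}$. By \eqref{eq:can}, $\sigma$ is a local section of $m$ times its log canonical class at $E$. This is \eqref{eq:goal}.

Otherwise $w=v|_{F'}$ is nontrivial, and it is again divisorial \cite[Lemma 2.45]{KM}. Since $M$ is proper, $w$ is given by a smooth prime divisor $\Theta$ on a smooth variety $W'$ which has function field $F'$ and maps to $M$. After shrinking, $K_{W'}+\Theta$ has a generator $\eta_0$. Let $g\colon(\cY',\cE')\to W'$ be the pullback of the moduli family. As $g$ is proper, $v$ has a center on $\cY'$. There the form $\eta_0^m\wedge\sigma$ generates $m(K_{\cY'}+\cE'+g^*\Theta)$, so its weight is nonnegative by (M3). Hence
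\[\ell_v(\eta^m\wedge\sigma)\geq w(\eta/\eta_0)=\ell_w(\eta).\]
The last number can be computed in $k(W)$. The restriction of $\ord_E$ to this field is $e\ord_{E_0}$, for an integer $e\geq1$ and a prime divisor $E_0$ over $\overline W$. Thus $\ell_w(\eta)$ is $e$ times the log discrepancy of $E_0$ for $(\overline W,D_W)$, and is nonnegative.

If $E\not\subset D_V$, then $\ord_E$ has a center on $V$. So $E_0$ has a center on $W$, and hence on the smooth variety $\overline W\smallsetminus D_W$. Its log discrepancy is then at least one. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:add}
Let $V\to W$ be dominant, and let $G$ be a $\Q$-divisor on $\overline W$ such that $L_W-G$ is big.
\begin{enumerate}
\item In the situation of Proposition \ref{prop:key}, if $\beta$ comes from a morphism $W\to\PP^r$, then $L_V-G-\delta H$ is big.
\item If the components of the geometric generic fiber are of log general type, then $L_V-G$ is big.
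\end{enumerate}
\end{corollary}
\begin{proof}
(1) The class $R=L_V-L_W-\delta H$ satisfies $R\geq0$ and is big on the generic fiber. So $R+a(L_W-G)$ is big for some $a\geq1$. Add $(a-1)R$ and divide by $a$.

(2) We may assume that $V$ is smooth. Let $W_1$ be the normalization of $W$ in $k(V)$. Then $L_{W_1}-G$ is big, and $V\to W_1$ has geometrically integral generic fiber. If this fiber is a point, use $L_V\geq L_{W_1}$. Otherwise apply (1) with $r=0$.
\end{proof}

\begin{corollary}\label{cor:prod}
Let $Z\subset X_1\times\dots\times X_e$ be a subvariety dominating each factor, where all $X_j$ are of log general type. If $L_{X_1}-G$ is big, then so is $L_Z-G$.
\end{corollary}
\begin{proof}
Let $Z_j$ be the closure of the image of $Z$ in the first $j$ factors. By Lemma \ref{lem:cover}, Corollary \ref{cor:add}(2) applies to each map $Z_{j+1}\to Z_j$.
\end{proof}

\section{Fibered powers and points of bounded degree}\label{sec:powers}
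In this section and the next we assume Conjecture \ref{conj:LV}. It concerns points over one field. To apply it to points of bounded degree we take a finite quotient, and we have to control the ramification of the quotient map.

\begin{proposition}\label{prop:engine}
Let $U$ be a quasi-projective $K$-scheme and $\beta\colon U\to\PP^r$ a $K$-morphism. Let $\bL\subset\Omega$ be a finite Galois extension of $\bK$ with group $\Gamma$. Let $P_1,P_2,\ldots\in U(\bL)$ be integral points such that
\begin{enumerate}
\item[(a)] $\bK(P_i)=\bK(\beta(P_i))$ for all $i$, and
\item[(b)] the locus $X\subset(\PP^r)^\Gamma$ of $(\gamma\beta(P_i))_{\gamma\in\Gamma}$ is independent of $i$.
\end{enumerate}
Let $W_n\subset U_k^n$ be the locus of $(P_1,\dots,P_n)$, and let $H_i$ be the hyperplane class pulled back from the $i$-th factor. Fix $\delta>0$. For all large $n$, either $W_n$ is a point or $L_{W_n}-\delta\sum_{i=1}^nH_i$ is not big.
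\end{proposition}

\begin{proof}
The group $\Gamma$ acts on $U^\Gamma$ and $(\PP^r)^\Gamma$ by permuting the factors, $(\rho y)_\gamma=y_{\rho^{-1}\gamma}$. On the tuple of conjugates of a point, $\rho$ acts as the Galois automorphism $\rho^{-1}$. Let $\Gamma_0$ be the subgroup fixing $X$ pointwise, and let $X'$ be the image of $X$ in $(\PP^r)^\Gamma/\Gamma$. Choose an effective Cartier divisor $R$ on $X'$ which contains the images of the proper closed subsets $X\cap\Fix(\rho)$ for $\rho\notin\Gamma_0$. Choose a rational $c>0$ such that
\begin{equation}\label{eq:c}
\frac{\delta}{|\Gamma|}\sum_{\gamma}H_\gamma-cR\quad\text{is ample on }X,
\end{equation}
where $H_\gamma$ is the hyperplane class of the factor $\gamma$. These choices do not involve $n$.

Suppose that $n\geq1/c$, that $\dim W_n>0$, and that $L_{W_n}-\delta\sum H_i$ is big. Let $x=(\gamma P_i)_{\gamma,i}\in(U^\Gamma)^n(\bL)$, and let $z$ be its image in $(U^\Gamma)^n/\Gamma$. Then $z$ is an integral $\bK$-point. Let $\widetilde Z$ and $Z$ be the loci of $x$ and $z$. The map $\widetilde Z\to Z$ is finite and $\dim Z>0$. We show that $Z$ is of log general type, which contradicts Lemma \ref{lem:LV}.

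For each $\gamma$, the locus of $(\gamma P_1,\dots,\gamma P_n)$ is a Galois conjugate of $W_n$, so it satisfies the same bigness assumption. The variety $\widetilde Z$ lies in the product of these loci and dominates each of them. By Corollary \ref{cor:prod}, $L_{\widetilde Z}-\delta\sum_iH_{\gamma,i}$ is big for every $\gamma$. Averaging over $\gamma$ and using \eqref{eq:c}, we find that
\begin{equation}\label{eq:up}
L_{\widetilde Z}-c\sum_{i=1}^nR_i\quad\text{is big,}
\end{equation}
where $R_i$ is the pullback of $R$ by the $i$-th map $Z\to X'$. Each of these maps is dominant, by (b).

Let $\pi\colon Z'\to\overline Z$ be the normalization of a log smooth model of $Z$ in $k(\widetilde Z)$. Let $B$ be the sum of the components of the branch divisor which are not in $D_Z$. We claim that
\begin{equation}\label{eq:branch}
\frac1n\sum_{i=1}^nR_i-B\quad\text{is an effective divisor.}
\end{equation}
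The extension $k(\widetilde Z)/k(Z)$ is Galois, and its automorphisms are induced by elements of $\Gamma$ which preserve $\widetilde Z$. By (a), the elements of $\Gamma_0$ fix $x$, so they induce the identity. Let $E$ be a component of $B$, and let $v$ be a ramified extension of $\ord_E$. Its inertia group contains an element induced by some $\rho\notin\Gamma_0$. Since $E\not\subset D_Z$, the valuation $v$ has a center on $\widetilde Z$, and $\rho$ fixes this center pointwise. Each of the $n$ maps $\widetilde Z\to X$ therefore sends the center into $X\cap\Fix(\rho)$. So $\ord_ER_i\geq1$ for every $i$, which proves \eqref{eq:branch}.

By purity of the branch locus, $\pi$ is \'etale over $\overline Z\smallsetminus(D_Z+B)$. The preimage of this open set is smooth and has a birational morphism to $\widetilde Z$, so \eqref{eq:up} also holds for it. Its log canonical class pushes forward to $\pi^*(L_Z+B)$ on $Z'$. Hence $L_Z+B-c\sum R_i$ is big. By \eqref{eq:branch} and $n\geq1/c$, so is $L_Z$.
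\end{proof}

\begin{corollary}\label{cor:maxvar}
Let $\cV\to M$ be a dominant morphism of varieties whose generic fiber is a positive dimensional variety of log general type and of maximal variation. Let $\mu\in M(\Omega)$ have locus $M$, and let $\bL\subset\Omega$ be finite over $\bK$. Then the integral points of $\cV$ which lie in $\cV_\mu$ and have coordinates in $\bL$ are contained in a countable union of proper closed subsets of $\cV_\mu$.
\end{corollary}
\begin{proof}
Enlarging $K$ and $\bL$, we may assume that the morphism and a projective embedding $\beta$ of $\cV$ are defined over $K$, and that $\bL/\bK$ is Galois. Suppose that the assertion is false. Partition the points according to the locus in (b), for which there are only countably many possibilities. One class is still not contained in a countable union of proper closed subsets. The fields $k(\mu,P_1,\dots,P_n)$ are countable, so in this class we can choose each $P_{n+1}$ to be a generic point of $\cV_\mu$ over $k(\mu,P_1,\dots,P_n)$.

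Proposition \ref{prop:key} applies with one $\delta$ to all the maps $W_n\to\dots\to W_1=\cV\to M$. It gives $L_{W_n}\geq L_M+\delta\sum H_i$. Since $H$ is big on $\overline\cV$, we have $L_M\geq-CH$ there for some $C$. Thus
\[L_{W_n}\geq(\delta-C/n)\sum H_i.\]
The class $\sum H_i$ is big, so $L_{W_n}-\frac\delta2\sum H_i$ is big for large $n$. This contradicts Proposition \ref{prop:engine}.
\end{proof}

\section{Uniformity}\label{sec:unif}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. Then there are points $b_m$ of degree at most $d$, and finite sets $\Sigma_m\subset U_{b_m}(K(b_m))$ of $S$-integral points, such that $\#\Sigma_m\to\infty$ and $\Sigma_m$ meets no exceptional subvariety of $U_{b_m}$. In the limit we obtain a point $b\in\cB(\Omega)$ with $[\bK(b):\bK]\leq d$, and an infinite set $\Sigma\subset U_b(\bK(b))$ of integral points of $\cU_k$. By \S\ref{ss:limits},
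\begin{equation}\label{eq:lgt}
\text{every subvariety of $U_b$ over $\Omega$ which meets $\Sigma$ is of log general type.}
\end{equation}
Let $Y\subset U_b$ be a subvariety of least dimension such that $Y\cap\Sigma$ is infinite. Then $\dim Y>0$, the set $Y\cap\Sigma$ is uncountable, and every proper closed subset of $Y$ contains only finitely many of its points.

\smallskip\noindent\emph{Step 1: a generic sequence.}
Let $F_0$ be the smallest field of definition of $Y$ containing $k(b)$. Choose $P_1,P_2,\ldots\in Y\cap\Sigma$ such that $P_{n+1}$ is a generic point of $Y$ over the countable field $F_0(P_1,\dots,P_n)$. The $P_i$ are distinct, so they are dense in $Y$. Hence $Y$ is defined over $k(b,P_1,P_2,\dots)$. As $F_0$ is finitely generated, there is an $n_0$ such that
\[F_0\subset F:=k(b,P_1,\dots,P_{n_0}).\]
Note that $F$ is algebraic over $\bK$.

Let $W_0\subset\cB_k$ be the locus of $b$, and let $W_n\subset\cU_k^n$ be the locus of $(P_1,\dots,P_n)$. For $n\geq n_0$, the generic fiber of $W_{n+1}\to W_n$ is $Y_{k(W_n)}$.

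Embed $\cB_K$ in $\PP^r$, and let $\beta\colon\cU_K\to\PP^r$ be the composite map. Choose $C>0$ such that $L_{W_0}+CH$ is big. For every $n$, the components of the geometric generic fiber of $W_{n+1}\to W_n$ are conjugate to a subvariety of $U_b$ through $P_{n+1}$. By \eqref{eq:lgt} and Corollary \ref{cor:add}(2),
\begin{equation}\label{eq:start}
L_{W_{n_0}}+CH\quad\text{is big.}
\end{equation}

\smallskip\noindent\emph{Step 2: $Y$ is not of general type.}
Suppose that it is. Take a moduli family $\cY\to M$ for a projective compactification of $Y$ over $F$, with $k(M)\subset\overline F\subset\Omega$. Its generic fiber is of general type and has maximal variation. Over a finite extension of $\bK$, the variety $Y$ is birational to the fiber of $\cY$ at the corresponding point of $M(\Omega)$. Since $\cY$ is projective, all its points are integral. By Corollary \ref{cor:maxvar}, $Y\cap\Sigma$ lies in a countable union of proper closed subsets of $Y$. It is therefore countable, a contradiction.

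\smallskip\noindent\emph{Step 3: the moduli of $Y$ do not determine $b$.}
Now take a moduli family $(\cY,\cE)\to M$ for $Y$ itself. Suppose that $b$ is algebraic over $k(M)$, so that $\beta|_Y$ is modular. By \eqref{eq:start} and Corollary \ref{cor:add}(1), there is a $\delta>0$ such that
\[L_{W_n}+\big(C-(n-n_0)\delta\big)H\]
is big for all $n\geq n_0$. On $W_n$ each $H_i$ equals $H$. So $L_{W_n}-\frac\delta2\sum H_i$ is big for large $n$.

On the other hand, Proposition \ref{prop:engine} applies with $\bL$ the Galois closure of $\bK(b)$. Indeed, (a) and (b) hold because $\beta(P_i)=b$ and $\bK(P_i)=\bK(b)$. This is a contradiction. Hence $b$ is not algebraic over $k(M)$.

\smallskip\noindent\emph{Step 4: almost all $Y_m$ are constant.}
Let $F'\subset\overline F$ be a finite extension of $F$ which contains $k(M)$ and over which the isomorphism in (M1) is defined. Choose a variety $W'$ with function field $F'$ and with morphisms to $M$ and $\cB_k$. Let $w\in W'(\Omega)$ be the corresponding point. Let $\cV\subset\cY$ be the set of points outside $\cE$ at which $\cY\to M$ is smooth.

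The map $Y^c\dashrightarrow\overline Y$ is an open immersion outside codimension two. So the smooth locus of $Y^c\smallsetminus E^c$ maps to $Y$ by a morphism defined outside codimension two. After shrinking $W'$, this spreads out to a rational map over $\cB$,
\[\cV\times_MW'\dashrightarrow\cU.\]
On every fiber over $W'$ it is defined outside codimension two and is birational onto its image. For almost all $m$, the point $w_m$ lies over $b_m$, and the image of the fiber at $w_m$ has closure $Y_m$.

By Step 3, the image of $W'$ in $M\times\cB_k$ has larger dimension than $M$. After shrinking $W'$ again, the map to $\cB_k$ is therefore nonconstant on each component of each fiber of $W'\to M$. Take an irreducible curve through $w_m$ in such a fiber on which the map to $\cB_k$ is nonconstant, and let $T$ be its normalization. Then $\cV\times_MT$ is a product $V\times T$. Hence $Y_m$ is constant.

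By Step 2, almost all $Y_m$ are not of general type, so they are exceptional. But almost all $Y_m$ meet $\Sigma_m$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We check that the fibers over $B$ have no exceptional subvarieties.

(1) The fibers are of log general type. Suppose that one is constant, with $V$, $T$ and $\varphi$ as in Definition \ref{def:constant}. Over $B$, each $\varphi_t$ is an open immersion. So the fibers along $T$ are obtained from the smooth compactification $\overline V$ by removing subsets of the finite set $\overline V\smallsetminus V$. They fall into finitely many isomorphism classes, contrary to quasi-finiteness.

(2) A subvariety of an abelian variety has nonnegative Kodaira dimension, so the complement of an ample divisor in it is of log general type. A constant subvariety would give a nonzero homomorphism from $\operatorname{Alb}(\overline V)\times T$ to the abelian scheme over an open subset of $T$. Its image would be a fixed part.
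\end{proof}

\section{Sharpness}\label{sec:sharp}
To imitate \eqref{eq:mordell} along an arbitrary curve, we need parameters at which a given function is highly divisible.

\begin{lemma}\label{lem:div}
Let $\cB$ be affine, let $b\colon T\to\cB_k$ be a nonconstant map from a smooth curve, and let $\tau\in k[T]$ vanish at $t_0$. After shrinking $T$ around $t_0$ and enlarging $K$ and $S$, there is a $d$ with the following property. For any $g_1,\dots,g_s\in K[T]$ there are infinitely many $t\in T(k)$ such that $K(t)=K(b(t))$ has degree at most $d$ over $K$, and $b(t)$ and all $\tau(t)g_i(t)$ are $S$-integral.
\end{lemma}
\begin{proof}
Let $d$ be a large prime, larger than $[k(T):k(b)]$. By Riemann--Roch there is a rational function on the compactification $\overline T$ which has polar divisor $dt_0$ and vanishes on $\overline T\smallsetminus T$. Let $y$ be its reciprocal, and shrink $T$ to $y^{-1}(\A^1)$. Enlarge $K$ so that everything is defined over it.

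The ring $K[T]$ is integral over $K[y]$ and contains $\tau^d/y$. The degree $[K(T):K(b,y)]$ divides $d$ and is less than $d$, so $K(T)=K(b,y)$. Hence $K(t)=K(b(t))$ for all but finitely many $t$ with $y(t)\in K$, and this field has degree at most $d$ over $K$.

Enlarge $S$ so that $\tau^d/y$ and the coordinates of $b$ are integral over $\cO_{K,S}[y]$. Given the $g_i$, choose a positive integer $q$ such that all $qg_i$ are integral over this ring. If $y(t)\in q^d\Z$, then $b(t)$, $\tau(t)/q$ and $qg_i(t)$ are $S$-integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume (1). Enlarge $S$ so that $\tau\in\cO(\cB)$. Let $\cU_\tau\subset\A^n_\cB$ be the closure of the image of $\cU|_{\tau\neq0}$ under $x\mapsto\tau x$. Where $\tau\neq0$ this family is isomorphic to $\cU$, so its fibers over $B\cap\{\tau\neq0\}$ have no exceptional subvarieties. The $\tau$-integral points of $\cU$ give $S$-integral points of $\cU_\tau$. So (2) follows from Theorem \ref{thm:main}.

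Suppose that (1) fails. We then have a morphism $\varphi\colon V\times T\to\cU$ as in Definition \ref{def:constant}, where $V$ has dimension one or two and is not of general type. We may assume that $T$ maps into $B$. There is a dense open subset $O\subset V\times T$ on which $(\varphi,t)$ is injective. Let $V_0$ be its image in $V$.

By the classification of curves and surfaces, $V$ is birational to an abelian surface or has a dense union of curves of geometric genus at most one; see \cite{MM} for K3 surfaces. So we can enlarge $K$ until $\varphi$ is defined over $K$ and $V_0(K)$ is infinite.

Choose a function $\tau$ on the base which vanishes at the image of $t_0$ but not on all of $T$. Fix $K$, $S$ and $d$ as in Lemma \ref{lem:div}. Given distinct points $v_1,\dots,v_N\in V_0(K)$, apply the lemma to the coordinates of the maps $\varphi(v_i,\cdot)$. For all but finitely many of the resulting $t$, we have $\tau(t)\neq0$ and $(v_i,t)\in O$ for all $i$. The $\varphi(v_i,t)$ are then $N$ distinct $\tau$-integral points of one fiber. Since $N$ is arbitrary, (2) fails.
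\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weier}]
Suppose that a curve $T$ as in (1) exists. After a finite cover of $T$, we have $(u,v)=(\tau^4u_0,\tau^6v_0)$, with $u_0,v_0\in k$ and with $\tau\in k[T]$ a nonzero function vanishing at some point. Enlarge $K$ so that the elliptic curve $y^2=x^3+u_0x+v_0$ has positive rank. By Lemma \ref{lem:div}, any finite set of its $K$-points $(x_i,y_i)$ gives $S$-integral solutions $(\tau(t)^2x_i,\tau(t)^3y_i)$ on a single nonsingular fiber of bounded degree. So (2) fails.

Now assume (1), and suppose that (2) fails. Let $\cU\to\cB$ be the affine Weierstrass family. Passing to the limit gives an integral point $b$, of finite degree over $\bK$ and with $\Delta(b)\ne0$, and uncountably many integral points in $U_b(\bK(b))$.

Put $j=u(b)^3/\Delta(b)$, and let $M\subset\PP^1$ be its locus, which is a point or $\PP^1$. There are $u_0,v_0\in k(j)$, and an element $\tau$ algebraic over $k(b)$, such that $(u(b),v(b))=(\tau^4u_0,\tau^6v_0)$. Let $W$ be the normalization in $k(b,\tau)$ of the locus of $(b,j)$ in $\cB_k\times M$. It is proper over $\cB_k$, so $b$ lifts to an integral point of $W$.

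We claim that no component of the divisor of zeros of $\tau$ on $W$ dominates $M$. Otherwise a general fiber of $W\to M$ would contain a common zero of $u$ and $v$. No component of a general fiber lies in $\{\Delta=0\}$, so a suitable curve through this point in the fiber would contradict (1).

Hence there is an effective divisor $\mathfrak d$ on $M$, equal to zero if $M$ is a point, such that $1/\tau$ is a regular section of $\cO(\mathfrak d)$ on $W$. Enlarging $\mathfrak d$, we may assume that $u_0$ and $v_0$ are sections of $\cO(4\mathfrak d)$ and $\cO(6\mathfrak d)$. Let $\cV\to M$ be defined by $y^2=x^3+u_0x+v_0$ in the total space of $\cO(2\mathfrak d)\oplus\cO(3\mathfrak d)$. Its generic fiber is of log general type and has maximal variation.

The formula $(x,y)\mapsto(x/\tau^2,y/\tau^3)$ defines a morphism $\cU\times_\cB W\to\cV$. It produces uncountably many integral points on the curve $\cV_j$, all with coordinates in one finite extension of $\bK$. This contradicts Corollary \ref{cor:maxvar}.
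\end{proof}

\appendix
\section{Stable surfaces with many integral points}\label{app}
We prove Theorem \ref{thm:counter} by placing the curves \eqref{eq:mordell} inside a pencil of stable surfaces.

We first recall two definitions from \cite[\S4 and \S7]{ADT}. The bundle $\Omega^1_X(\log D)$ is \emph{almost ample} if it is big and its augmented base locus lies in $D$. This implies that $X\smallsetminus D$ is hyperbolic. Next, fix integral models of the moduli stack of stable pairs and of its universal family. A \emph{good model} of a stable pair is one pulled back from this family, possibly after a finite extension. A point is \emph{$ms$-integral} if it is $S$-integral with respect to the boundary on a good model.

\subsection{The pencil}
Let $Z$ be a smooth projective threefold with ample cotangent bundle \cite[\S6.3]{Laz}. Since ampleness is an open condition, we may take $Z$ and a point on it to be defined over a number field $K$. Let $p\colon Y\to Z$ be the blowup of this point. Let $\Pi\cong\PP^2$ be the exceptional divisor, with equation $s_\Pi$ and homogeneous coordinates $x,y,w$.

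Choose an ample divisor $L$ on $Z$ such that $A=p^*L-\Pi$ is very ample. This divisor embeds $\Pi$ as a plane. So $A-\Pi$ is globally generated, $3A-\Pi$ is very ample, and every form on $\Pi$ extends to $Y$.

Take a general $G\in H^0(A)$ with $G|_\Pi=w$. Its divisor $Q$ is smooth and transverse to $\Pi$. Fix $F_0\in H^0(3A)$ with $F_0|_\Pi=y^2w-x^3$, and put $F=F_0+s_\Pi F_1$ for a general $F_1\in H^0(3A-\Pi)$. Define
\[X_t=\{F=tG^3\}\subset Y,\qquad D=\{F=G=0\},\qquad t\in\A^1.\]

\begin{lemma}
Each $(X_t,D)$ is a log canonical stable pair, and its volume is independent of $t$. It is log smooth for $t=0$ and for all but finitely many $t$.
\end{lemma}
\begin{proof}
By Bertini's theorem, $D$ is smooth away from $\Pi$. It meets $\Pi$ only at $o=(0:1:0)$, where it is smooth for a general value of $F_1(o)$. Since $D$ is a Cartier divisor on $X_t$, every $X_t$ is smooth along $D$.

The surfaces $X_t\smallsetminus D$ are the level sets of $\phi=F/G^3$ on $Y\smallsetminus Q$. On $\Pi\smallsetminus Q=\A^2$ we have $\phi=y^2-x^3$, whose only critical point is the origin. A general value of $F_1$ at the origin makes $d\phi$ nonzero there on $Y$. So $\phi$ has no critical point on $\Pi$.

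Away from $\Pi\cup Q$, the functions $s_\Pi F_1/G^3$ generate all $1$-jets. The pairs consisting of $F_1$ and a critical point of $\phi$ therefore form a smooth scheme of the same dimension as $H^0(3A-\Pi)$. By generic smoothness, the critical points are nondegenerate for general $F_1$. By Bertini's theorem, $0$ is not a critical value.

Thus $X_t$ has at worst ordinary double points, all outside $D$. It is connected, being ample. Finally, $K_{X_t}+D$ is the restriction of the ample divisor
\begin{equation}\label{eq:adj}
K_Y+4A=p^*(K_Z+2L)+2A.\qedhere
\end{equation}
\end{proof}

\begin{lemma}
If $t\neq0$ and $X=X_t$ is smooth, then $\cE=\Omega^1_X(\log D)$ is almost ample.
\end{lemma}
\begin{proof}
The curve $C=X\cap\Pi$ is a smooth cubic which meets $D$ only at $o$. Restriction of logarithmic forms gives a map $\cE|_C\to\omega_C(o)$. It is surjective, also at $o$, where the logarithmic differential of an equation of $D$ has residue $3$. By \eqref{eq:adj}, $\cE|_C$ has degree $6$. So it is an extension of line bundles of degrees $1$ and $5$, and is ample.

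On $D$, the residue sequence makes $\cE|_D$ an extension of $\cO_D$ by the ample bundle $\omega_D$. So $\cE|_D$ is nef.

Let $\xi$ be the tautological class on the bundle $\PP(\cE)$ of rank one quotients. Let $W\subset\PP(\cE)$ be a positive dimensional subvariety which does not lie over $D$. If $W$ lies over $C$, then $\xi|_W$ is ample. Otherwise, note that $p$ embeds $X\smallsetminus C$ in $Z$, so $p^*\Omega^1_Z\to\cE$ is surjective outside $C\cup D$. This gives a generically injective rational map $W\dashrightarrow\PP(\Omega^1_Z)$. On a resolution of this map, $\xi$ is the sum of an effective divisor and the pullback of the ample tautological class. Hence $\xi|_W$ is big.

It follows that $\xi$ is nef and big, and that $\xi^{\dim W}\cdot W>0$ unless $W$ lies over $D$. By Nakamaye's theorem \cite[Theorem 10.3.5]{Laz}, the augmented base locus of $\xi$ lies over $D$.
\end{proof}

\subsection{Integral points}
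\begin{proof}[Proof of Theorem \ref{thm:counter}]
The pairs $(X_t,D)$ form a stable family $(\mathcal X,\mathcal D)\to\A^1_K$ with $\mathcal X\smallsetminus\mathcal D\cong Y\smallsetminus Q$. After enlarging $K$ and $S$, the family and its moduli map extend over $\A^1_{\cO_{K,S}}$. The fiber over every $t\in\Z$ is then a good model of $(X_t,D)$.

Enlarge $S$ once more, so that the inclusion of $\Pi\smallsetminus Q$ extends to a morphism $\A^2_{\cO_{K,S}}\to\mathcal X\smallsetminus\mathcal D$ lying over $(x,y)\mapsto y^2-x^3$. Every integer solution of $y^2=x^3+t$ is now an $ms$-integral point of $(X_t,D)$.

The elliptic curve $E\colon y^2=x^3-2$ has the point $(3,5)$ of infinite order. Given $N$ rational points $(x_i,y_i)$ on $E$, the points $(q^2x_i,q^3y_i)$ are integer solutions for $t=-2q^6$ as soon as $q$ is sufficiently divisible. Taking $q=m!$ for large $m$ gives the required sequence, by the two lemmas.

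These points lie on the pointed curve $(X_t\cap\Pi,o)$, which is isomorphic over $K$ to $E$ with its origin. By Siegel's theorem it has finitely many stably $S$-integral points, and their number does not depend on $q$. So for large $m$, some $ms$-integral point of $(X_t,D)$ on this curve is not stably integral on the curve.
\end{proof}

\begin{remark}
We may assume that $(X_0,D)$ has log smooth reduction outside $S$. The primes outside $S$ which divide $q$ are then primes of \emph{good} reduction for $(X_t,D)$. The example is consistent with the uniformity theorem of \cite{ADT}, because $X_0$ contains a cuspidal cubic meeting $D$ in a single point, so its log cotangent bundle is not almost ample. It is consistent with Theorem \ref{thm:main} because the curves $(X_t\cap\Pi)\smallsetminus\{o\}$ are constant and of genus one.
\end{remark}

\end{document}
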